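\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rS}{\rho_{\mathcal S}}
\newcommand{\lS}{\ell_{\mathcal S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\title{On the decay of susceptibility coefficients for Lozi maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wormell proved that the terms of the linear response series of a Lozi map decay exponentially, provided that the SRB measure conditioned on the singular line satisfies certain mixing estimates. We give a short proof of this theorem. Its main step is a divergence formula for the SRB measure, obtained from the fundamental theorem of calculus for a function with finitely many jumps. The proof uses only the simplest case of the original hypothesis.
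\end{abstract}

The long-time statistics of a chaotic map $f$ are described by its Sinai--Ruelle--Bowen (SRB) measure $\rho$, and linear response theory asks for their derivative when $f$ is perturbed. For a perturbation $f+\varepsilon X\circ f$, the derivative of the mean of an observable $A$ is formally the sum over $n\ge0$ of the susceptibility coefficients
\begin{equation}\label{eq:kappa}
\kappa_n=\int\nabla(A\circ f^n)\cdot X\,\dd\rho .
\end{equation}
The integrands grow exponentially, so convergence depends on cancellation. For smooth uniformly hyperbolic maps, Ruelle \cite{Ruelle97} found this cancellation by splitting $X$ into stable and unstable parts and integrating the second by parts.

Singularities can destroy it. For tent maps, the invariant density jumps along the critical orbit, and linear response may fail \cite{Baladi07,BaladiSmania08}. In higher dimensions the singular contributions are spread over many orbits and may average out. Ruelle \cite{Ruelle18} argued for such a mechanism in systems with tangencies, and Canestrari \cite{Canestrari} established one for certain discontinuous perturbations of maps with a smooth invariant density.

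Wormell \cite{lozi} studied the question for the Lozi map
\[
f(x,y)=(1+y-a|x|,\;bx).
\]
The main theorem of that paper says that $\kappa_n$ decays exponentially under a conjectural \emph{conditional mixing} property \cite{mix} of the slice of $\rho$ on the singular line $\lS=\{0\}\times\R$. Its proof divides $\kappa_n$ into a stable term and three others. One of these is treated by showing that the unstable bundles give bounded multipliers on an anisotropic Banach space, using a double telescoping series and a complexity bound. The other two are treated by separate recursions on directed unstable segments, one of them involving Stieltjes integrals against the unstable covector field.

We prove the same theorem without these constructions, by making three changes.
\begin{itemize}
\item The splitting used for $\kappa_n$ ignores the itinerary from time $n$ onwards. It therefore has only finitely many jumps on each unstable segment.
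\item We integrate by parts along a high iterate of a segment. The end terms are then negligible, and all jumps, past and future, obey one formula.
\item All weights are Lipschitz functions of the point and its itinerary. A crude approximation then reduces their decay to mixing for smooth functions and for indicators of intervals.
\end{itemize}
As in \cite{lozi}, the result is conditional and concerns the formal response series.

We retain Ruelle's splitting, and we take three ideas from \cite{lozi}: the convexity of cylinders, the transverse measure weighted by inverse length, and the transport of jumps to the singular line. No result of \cite{lozi} is assumed. The past terms of our divergence formula are analogous to the sum of jumps in \cite{Baladi07}; for divergence formulae in smooth systems see \cite{NiTong}. The estimate on short segments in Lemma~\ref{l:sigma} is a standard argument from billiards \cite{ChernovMarkarian}.

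Section~\ref{s:setup} describes the map and Section~\ref{s:results} states the results. Section~\ref{s:decay} treats correlations, and Section~\ref{s:disint} the disintegration of $\rho$. We decompose $\kappa_n$ in Section~\ref{s:decomp} and estimate its terms in Section~\ref{s:final}.

\section{Hyperbolicity of the Lozi map}\label{s:setup}

As in \cite{lozi}, let $0<b<\min\{a-\sqrt2,\,4-2a\}$. Then $f$ has a compact attractor $\Lambda=f(\Lambda)$ \cite{Misiurewicz80}, which carries the SRB measure $\rho$. Outside the appendix we use only
\[
0<b<1,\qquad \lambda:=a-b>1,
\]
and the facts (F1)--(F3) below. Let $L\ge\lambda$ be a Lipschitz constant for both $f$ and $f^{-1}$ on $\R^2$. Constants $C$ depend only on $f$. Only the values of $A$ and $X$ near $\Lambda$ matter, so after a fixed cutoff we take them, and their norms, on all of $\R^2$.

Write $x_j(p)$ for the first coordinate of $f^jp$, so that $f^jp=(x_j,bx_{j-1})$. Put $s_j=\sign x_j$, with $\sign0=1$. The itinerary $s(p)=(s_j(p))_{j\in\Z}$ lies in $\Sigma=\{\pm1\}^{\Z}$, and $s(fp)=Ts(p)$ where $T$ is the shift. A \emph{cylinder} is a subset of $\R^2$ obtained by prescribing $s_i$ for $-k\le i<k'$, where $k,k'\ge0$. By induction, cylinders are convex: $x_{k'}$ and $x_{-k-1}$ are affine on such a set, so each further symbol intersects it with a half-plane.

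It will be useful to treat the point and the itinerary as independent variables. Give $\R^2\times\Sigma$ the metric
\[
|p-p'|+\lambda^{-\min\{|i|\,:\,\omega_i\ne\omega_i'\}},
\]
and let $\|\psi\|$ be the supremum norm of $\psi(p,\omega)$ plus its Lipschitz constant. This norm is submultiplicative. We write $\psi\circ f^j$ for $\psi(f^jp,T^j\omega)$. \emph{Whenever such a function is evaluated or integrated on the plane, we put $\omega=s(p)$.}

The two Jacobian matrices of $f$ are $M_\pm=\left(\begin{smallmatrix}\mp a&1\\ b&0\end{smallmatrix}\right)$. For $j\ge0$ set
\[
M^j_\omega=M_{\omega_{j-1}}\cdots M_{\omega_0},\qquad
M^{-j}_\omega=(M_{\omega_{-1}}\cdots M_{\omega_{-j}})^{-1}.
\]
Define continued fractions $u:\Sigma\to[-b,b]$ and $\tau:\Sigma\to[-1,1]$ by
\[
u(T\omega)=\frac{b}{u(\omega)-a\omega_0},\qquad
\tau(\omega)=\frac1{a\omega_0+b\,\tau(T\omega)}.
\]
The denominators have modulus at least $\lambda$, so both recursions preserve their intervals and contract them by a factor at most $b/\lambda^2<\lambda^{-1}$. Thus $u$ and $\tau$ are well defined and Lipschitz, with $|u|\le b/\lambda$ and $|\tau|\le1/\lambda$. Moreover $u$ depends only on the symbols $\omega_i$ with $i<0$. The vectors $v^u=(1,u)$ and $v^s=(\tau,1)$ satisfy
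\[
M_{\omega_0}v^u=(u-a\omega_0)\,v^u\circ T,\qquad M_{\omega_0}v^s=b\tau\,v^s\circ T,
\]
and their determinant is $1-u\tau\ge1-b$. Hence the projection $P_\omega$ onto $v^u(\omega)$ along $v^s(\omega)$ has $\|P\|<\infty$, and
\begin{equation}\label{eq:hyp}
|M^{-j}_\omega P_\omega|+|M^j_\omega(I-P_\omega)|\le C\lambda^{-j}\qquad(j\ge0).
\end{equation}
The computation for $v^u$ applies to any vector $(1,z)$ with $|z|\le b$. Consequently, on a line of slope at most $b$ in modulus, parametrised by its first coordinate $t$, and for $m\ge0$,
\begin{equation}\label{eq:pieces}
x_m\text{ is continuous, with at most $2^m$ affine pieces, and }|\dd x_m/\dd t|\ge\lambda^m .
\end{equation}

The local unstable manifold, or \emph{leaf}, of $p\in\Lambda$ is
\[
W(p)=\{q\in p+\R v^u(s(p)) : s_i(q)=s_i(p)\text{ for all }i<0\}.
\]
It is a segment because cylinders are convex, and it lies in $\Lambda$ because $\Lambda$ is an attractor. Two points of $\Lambda$ with the same past lie on the same leaf, since their backward orbits are bounded. So the leaves form a measurable partition of $\Lambda$. We always parametrise a leaf $W$ by its first coordinate $t$, and write $|W|$ for the length of the parameter interval.

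We use three known facts about $\rho$, all of which are also used in \cite{lozi}.
\begin{itemize}
\item[(F1)] The conditional measures of $\rho$ on the leaves are absolutely continuous with respect to length. This is the SRB property \cite{ColletLevy84,Young85}.
\item[(F2)] $\rho(|x_0|\le\delta)\le C\delta$ for all $\delta>0$ \cite{Young85}.
\item[(F3)] There is $\xi<1$ such that, for $A,B\in C^1$ and $n\ge0$,
\[
|\rho((A\circ f^n)B)-\rho(A)\rho(B)|\le C\xi^n\|A\|_{C^1}\|B\|_{C^1}.
\]
See \cite[Theorem~2.5 and Appendix~D]{BaladiGouezel10}, and also \cite{Young98}.
\end{itemize}
By (F2) and invariance, the integrand of \eqref{eq:kappa} is defined $\rho$-almost everywhere.

\section{Main results}\label{s:results}

The hypothesis of the main theorem concerns a slice of $\rho$. The existence of slices is \cite[Theorem~2.1]{lozi}, and we recover it in Section~\ref{s:disint}.

\begin{theorem}\label{t:slice}
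For every $r\in\R$, the measures $(2\delta)^{-1}\one_{\{|x_0-r|<\delta\}}\,\rho$ converge weakly, as $\delta\to0$, to a measure $\rho_r$ on $\Lambda\cap\{x_0=r\}$. The masses of these measures are uniformly bounded, and $\rho=\int\rho_r\,\dd r$.
\end{theorem}

Put $\rS=\rho_0$. Conjecture~2.2 of \cite{lozi} asserts two families of estimates, involving a Banach space $\mathcal B\supseteq C^1$. The first is that, for some $c,\theta\in(0,1)$ and all $m,n\ge0$,
\[
\Big|\int\big(A\circ f^{n+m}-\rho(A)\big)\,(B\circ f^m)\,\Gamma\,\lambda_m^{-1}\,\dd\rS\Big|
\le C\|A\|_{C^1}\|B\|_{\mathcal B}\|\Gamma\|_{BV}\,c^n\theta^m,
\]
where $\lambda_m$ is the unstable multiplier over $m$ steps and $\Gamma$ is a function on the singular line. We need only the case $m=0$, $B=1$, $\Gamma=\one_J$:
\begin{equation}\label{eq:CM}\tag{CM}
\Big|\int_J\big(A\circ f^n-\rho(A)\big)\,\dd\rS\Big|\le Cc^n\|A\|_{C^1}
\quad\text{for all bounded intervals }J\subset\lS,\ n\ge0.
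\end{equation}
Single points count as intervals. No convention about representatives in $BV$ is involved, since each $\one_J$ is a bounded pointwise limit of smooth functions of variation at most $2$.

\begin{theorem}\label{t:main}
Assume \eqref{eq:CM}, which holds in particular under Conjecture~2.2 of \cite{lozi}. Then there are $C>0$ and $\gamma\in(0,1)$ such that, for all $A\in C^1$, $X\in C^2$ and $n\ge0$,
\[
|\kappa_n|\le C\gamma^n\|A\|_{C^1}\|X\|_{C^2}.
\]
\end{theorem}

This contains \cite[Theorem~2.3]{lozi}. The appendix, which the proof does not use, shows that \eqref{eq:CM} in turn follows from exponential conditional mixing for $C^1$ observables.

The idea of the proof is that the $\rho$-integral of the divergence of an unstable vector field is a sum of fluxes through the curves $\{x_j=0\}$ (Proposition~\ref{p:div}). For the field that occurs in $\kappa_n$, the $j$th flux is a correlation with respect to $\rS$ at lag $n-j$ (Proposition~\ref{p:decomp}). Hyperbolicity makes it small when $|j|$ is at least a small fraction of $n$, and conditional mixing does so for the remaining $j$ (Proposition~\ref{p:mix}).

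\section{Decay of correlations for symbolic weights}\label{s:decay}

We first extend both mixing estimates to weights that depend on the itinerary.

\begin{proposition}\label{p:mix}
Assume \eqref{eq:CM}. There is $\zeta<1$ such that, for $\nu\in\{\rho,\rS\}$, all $n\ge0$ and all $A\in C^1$ with $\rho(A)=0$,
\[
\Big|\int(A\circ f^n)\,\psi\,\dd\nu\Big|\le C\zeta^n\|A\|_{C^1}\|\psi\| .
\]
\end{proposition}

\begin{proof}
Take $\|A\|_{C^1}=\|\psi\|=1$. Fix $k\ge0$ and consider the cylinders that prescribe $s_i$ for $|i|\le k$. At two points of one cylinder at distance at most $\lambda^{-k}$, the values of $\psi$ differ by at most $2\lambda^{-k}$.

Let $\nu=\rS$. By convexity, the cylinders cut a bounded interval carrying $\rS$ into at most $2^{2k+1}$ intervals. Subdivide these into at most $C(4\lambda)^k$ intervals of length at most $\lambda^{-k}$. Replacing $\psi$ by one of its values on each, and applying \eqref{eq:CM}, bounds the integral by
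\[
C\lambda^{-k}+C(4\lambda)^kc^n .
\]

Let $\nu=\rho$. Mollify $p\mapsto\psi(p,s(p))$ at radius $(\lambda L)^{-k}$, obtaining a function $B$ with $|B|\le1$ and $\|B\|_{C^1}\le C(\lambda L)^k$. If $|x_i(p)|>\lambda^{-k}$ for all $|i|\le k$, then the disc of that radius about $p$ lies in one cylinder, so $|B-\psi|\le2\lambda^{-k}$ at $p$. By (F2) and invariance, the remaining points have measure at most $C(2k+1)\lambda^{-k}$. Thus (F3) bounds the integral by
\[
C(k+1)\lambda^{-k}+C(\lambda L)^k\xi^n .
\]
In both cases, take $k=\lfloor\eta n\rfloor$ with $\eta>0$ sufficiently small.
\end{proof}

\section{Disintegration and slice measures}\label{s:disint}

We now express both $\rho$ and $\rS$ through one finite measure on the set of leaves.

\subsection{Measures on unstable leaves}

\begin{lemma}\label{l:sigma}
There is a finite measure $\sigma$ on the set of leaves such that, for bounded Borel $\phi$,
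\begin{equation}\label{eq:disint}
\int\phi\,\dd\rho=\int\!\!\int_W\phi\,\dd t\,\dd\sigma(W).
\end{equation}
\end{lemma}

\begin{proof}
By (F1), the conditional measure on $W(p)$ has a density $h$ with respect to normalised length. The segments $f^{-k}W(f^kp)\subseteq W(p)$ shrink to $p$, and $f^k$ is affine on them. By invariance, $h(f^kp)$ equals $h(p)$ divided by the mean of $h$ over that segment. Lebesgue's differentiation theorem gives $h\circ f^k\to1$ almost everywhere. Since $h\circ f^k$ has the same distribution as $h$, we have $h=1$. So \eqref{eq:disint} holds with $\sigma$ equal to the quotient measure divided by $|W|$.

To see that $\sigma$ is finite, suppose that $|x_{-k}(p)|>\delta\lambda^{-k}$ for all $k\ge1$, and let $q=p+tv^u$ with $|t|\le\delta$. Induction on $k$, using $|u|\le b/\lambda$, gives $|x_{-k}(q)-x_{-k}(p)|\le\delta\lambda^{-k}$ and $s_{-k}(q)=s_{-k}(p)$. Thus $W(p)$ extends at least $\delta$ on both sides of $p$. Measuring the set of points where it does not, we obtain from (F2)
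\[
\int\min\{|W|,2\delta\}\,\dd\sigma(W)\le\sum_{k\ge1}\rho\big(|x_{-k}|\le\delta\lambda^{-k}\big)\le C\delta .
\]
Divide by $2\delta$ and let $\delta\to0$, using monotone convergence.
\end{proof}

\subsection{Crossings of the singular line}

For $q\in\overline W$, let $w_m(q)$ be the mean of the two one-sided values of $|\dd x_m/\dd t|^{-1}$ at $q$, where a side outside $W$ counts as zero.

\begin{lemma}\label{l:coarea}
The limit $\rS$ exists, and for every $m\ge0$ and bounded Borel $\phi$,
\begin{equation}\label{eq:coarea}
\int\phi\,\dd\rS=\int\sum_{q\in\overline W:\ x_m(q)=0}w_m(q)\,\phi(f^mq)\;\dd\sigma(W).
\end{equation}
\end{lemma}

\begin{proof}
For bounded continuous $\phi$, invariance and \eqref{eq:disint} give
\[
\frac1{2\delta}\int_{\{|x_0|<\delta\}}\phi\,\dd\rho
=\int\Big(\frac1{2\delta}\int_{W\cap\{|x_m|<\delta\}}\phi\circ f^m\,\dd t\Big)\dd\sigma(W).
\]
By \eqref{eq:pieces}, the bracket is bounded by $2^m\sup|\phi|$ and tends to the sum in \eqref{eq:coarea} as $\delta\to0$. As $\sigma$ is finite, dominated convergence applies. The right side of \eqref{eq:coarea} defines a finite Borel measure, which is therefore the weak limit $\rS$.
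\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slice}]
The same argument with $m=0$, and $x_0-r$ in place of $x_0$, gives $\rho_r$, with mass at most that of $\sigma$. Integrating the resulting formula over $r$ returns \eqref{eq:disint}.
\end{proof}

We also need to know that the symbols change one at a time.

\begin{lemma}\label{l:simple}
Assume \eqref{eq:CM}. For $\sigma$-almost every $W$, if $q\in\overline W$ and $x_m(q)=0$ for some $m\ge0$, then $x_i(q)\ne0$ for all integers $i\ne m$.
\end{lemma}

\begin{proof}
Let $E$ be the set of points of $\lS$ at which some $x_i$ with $i\ne0$ vanishes. By \eqref{eq:coarea} with $\phi=\one_E$, it suffices to show that $\rS(E)=0$.

Since $f(\lS)$ is the horizontal axis, \eqref{eq:pieces} shows that $x_i$ has finitely many zeros on $\lS$ for each $i\ge1$. The map $f^i$ carries them onto the zeros of $x_{-i}$ on $\lS$. So $E$ is countable.

If $p$ were an atom of $\rS$, then \eqref{eq:CM} with $J=\{p\}$ would give $A(f^np)\to\rho(A)$ for every $A\in C^1$. Taking $A=x_0$ and $A=x_0^2$ near $\Lambda$ would show that $x_0$ has zero variance under $\rho$, contrary to \eqref{eq:disint}.
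\end{proof}

\section{Decomposition of the susceptibility}\label{s:decomp}

For a vector field $Y(p,\omega)$ and $j\in\Z$, let $Y_j$ be the first coordinate of $M^j_\omega Y$. If $Y$ is parallel to $v^u$, so that $Y=Y_0v^u$, let $\dv Y$ be the derivative of $Y_0$ along $v^u$ with $\omega$ held fixed. Finally, let
\[
\Delta_j\psi=\psi|_{\omega_j=+1}-\psi|_{\omega_j=-1},
\]
with $p$ and all other symbols held fixed.

\begin{proposition}[Divergence formula]\label{p:div}
Assume \eqref{eq:CM}, and let $n\ge0$. Suppose that $Y$ is parallel to $v^u$, has $\|Y\|<\infty$, and does not depend on the symbols $\omega_i$ with $i\ge n$. Then
\begin{equation}\label{eq:div}
\int\dv Y\,\dd\rho=-\sum_{j=-\infty}^{n-1}\int(\Delta_jY_j)\circ f^{-j}\,\dd\rS .
\end{equation}
\end{proposition}

\begin{proof}
The series converges absolutely by \eqref{eq:hyp}. Fix $N\ge1$ and put
\[
V(\omega)=M^N_{T^{-N}\omega}\,v^u(T^{-N}\omega).
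\]
This is the multiple of $v^u(\omega)$ with $V_{-N}=1$. Hence $Y=FV$ with $F=Y_{-N}$, and $|F|\le C\lambda^{-N}\|Y\|$ by \eqref{eq:hyp}. For $j\ge-N$, the number $V_j$ depends only on the symbols $\omega_i$ with $i<j$. Therefore
\begin{equation}\label{eq:jump}
\Delta_jY_j=V_j\,\Delta_jF .
\end{equation}

Take a leaf $W$ as in Lemma~\ref{l:simple}, and traverse the broken line $f^NW$ using the parameter $t$ of $W$. The velocity is $V$, and $x_j$ changes at rate $V_j$. The symbols $s_j$ with $j<-N$ are constant on this curve, and those with $j\ge n$ do not affect $F$. So, between the finitely many zeros of $x_{-N},\dots,x_{n-1}$, the function $F$ is Lipschitz in $t$, with derivative $\dv Y$ almost everywhere.

At an interior zero $f^Nq$ of $x_j$, only $s_j$ changes among these symbols. It goes from $-1$ to $+1$ exactly when $V_j>0$. By \eqref{eq:jump}, the jump of $F$ there is
\[
\sign(V_j)\,\Delta_jF=\frac{\Delta_jY_j}{|V_j|}=w_{N+j}(q)\,\Delta_jY_j .
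\]
Each end of the curve is a zero of at most one $x_j$ with $-N\le j<n$, and at such an end $w_{N+j}(q)\Delta_jY_j=\pm\frac12\Delta_jF$. The fundamental theorem of calculus now gives
\[
\bigg|\int_W(\dv Y)\circ f^N\,\dd t
+\sum_{j=-N}^{n-1}\ \sum_{q\in\overline W:\ x_{N+j}(q)=0}w_{N+j}(q)\,(\Delta_jY_j)(f^Nq)\bigg|\le4\sup|F| .
\]
Integrate with respect to $\sigma$. For the first term use \eqref{eq:disint} and invariance. For the $j$th term of the sum use \eqref{eq:coarea}, with $m=N+j$ and $\phi=(\Delta_jY_j)\circ f^{-j}$. Since $\sigma$ is finite, the result is
\[
\bigg|\int\dv Y\,\dd\rho+\sum_{j=-N}^{n-1}\int(\Delta_jY_j)\circ f^{-j}\,\dd\rS\bigg|\le C\lambda^{-N}\|Y\| .
\]
Let $N\to\infty$.
\end{proof}

To apply this to $\kappa_n$, let $\omega^*$ be $\omega$ with every symbol of index $i\ge n$ replaced by $+1$. Put
\[
Q_\omega=P_{\omega^*},\qquad U=QX,\qquad \Gamma_j=(\Delta_jU_j)\circ f^{-j}.
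\]
These objects depend on $n$, but $\|Q\|\le\|P\|$ for every $n$.

\begin{proposition}\label{p:decomp}
Assume \eqref{eq:CM}. Then
\begin{equation}\label{eq:decomp}
\begin{split}
\kappa_n={}&\int\big((\nabla A)\circ f^n\big)\cdot M^n(X-U)\,\dd\rho-\int(A\circ f^n)\dv U\,\dd\rho\\
&-\sum_{j=-\infty}^{n-1}\int(A\circ f^{n-j})\,\Gamma_j\,\dd\rS .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Write $X=(X-U)+U$ in \eqref{eq:kappa}. By the chain rule, $X-U$ contributes the first term. Since $v^u(\omega^*)=v^u(\omega)$, the field $Y=(A\circ f^n)U$ satisfies the hypotheses of Proposition~\ref{p:div}. Substitute into \eqref{eq:div} the identities
\[
\dv Y=\nabla(A\circ f^n)\cdot U+(A\circ f^n)\dv U,\qquad
\Delta_jY_j=(A\circ f^n)\,\Delta_jU_j .\qedhere
\]
\end{proof}

The parts of the series with $j<0$ and $j\ge0$ play the roles of the terms $\kappa^\rho_n$ and $\kappa^l_n$ of \cite[Section~7]{lozi}, respectively.

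\section{Decay of the terms}\label{s:final}

It remains to bound the weights $\Gamma_j$. They are uniformly small for large $|j|$, and a rough estimate of their regularity is enough.

\begin{lemma}\label{l:weights}
For all $n\ge0$ and $j<n$,
\[
\sup|\Gamma_j|\le C\lambda^{-|j|}\|X\|_{C^0},\qquad \|\Gamma_j\|\le CL^{3|j|}\|X\|_{C^1}.
\]
\end{lemma}

\begin{proof}
We have $M^j_\omega=M^j_{\omega^*}$ for $j\le n$, so \eqref{eq:hyp} gives
\begin{equation}\label{eq:hypQ}
|M^jQ|\le C\lambda^{-|j|}\quad(j<0),\qquad |M^j(I-Q)|\le C\lambda^{-j}\quad(0\le j\le n).
\end{equation}
This proves the first bound for $j<0$. For $j\ge0$, the vector $M^jX$ does not depend on $\omega_j$. Hence $\Delta_jU_j=-\Delta_j(X-U)_j$, and the second estimate in \eqref{eq:hypQ} applies.

The matrix $M^j$ is bounded by $L^{|j|}$ and depends only on symbols with $|i|\le|j|$, so $\|M^j\|\le3(\lambda L)^{|j|}$. Thus $\|U_j\|\le CL^{2|j|}\|X\|_{C^1}$. The operator $\Delta_j$ at most doubles the norm, and composition with $f^{-j}$ multiplies it by at most $L^{|j|}$.
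\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Adding a constant to $A$ does not change $\kappa_n$. We may therefore assume that $\rho(A)=0$ and $\|A\|_{C^1},\|X\|_{C^2}\le1$.

The first term of \eqref{eq:decomp} is at most $C\lambda^{-n}$ in modulus, by \eqref{eq:hypQ}. In the second, $\dv U$ is the first coordinate of $Q\,(DX)\,v^u$, so $\|\dv U\|\le C$. Proposition~\ref{p:mix} bounds this term by $C\zeta^n$.

For the series, choose $\eta\in(0,1)$ so small that $\beta:=L^{3\eta}\zeta^{1-\eta}<1$. By Proposition~\ref{p:mix} and the second bound of Lemma~\ref{l:weights}, each term with $|j|\le\eta n$ is at most $C\beta^n$ in modulus. By the first bound, the other terms contribute at most $C\lambda^{-\eta n}$ in total. Altogether
\[
|\kappa_n|\le C\big(\lambda^{-n}+\zeta^n+(n+1)\beta^n+\lambda^{-\eta n}\big)\le C\gamma^n
\]
for some $\gamma<1$.
\end{proof}

\appendix
\section{Conditional mixing with smooth weights}

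The introduction of \cite{lozi} formulates conditional mixing for two $C^1$ observables, while the theorem there assumes the stronger Conjecture~2.2. The first formulation already implies the conclusion of Theorem~\ref{t:main}.

\begin{proposition}
Suppose that, for some $c\in(0,1)$, all $A,B\in C^1$ and all $n\ge0$,
\[
|\rS((A\circ f^n)B)-\rho(A)\rS(B)|\le Cc^n\|A\|_{C^1}\|B\|_{C^1}.
\]
Then \eqref{eq:CM} holds, with different constants.
\end{proposition}

\begin{proof}
In our parameter range, $\lambda>\sqrt2$ and $b<1/2$. Since $x_{i+1}\le1+bx_{i-1}$, we have $x_i\le1/(1-b)<2$ on $\Lambda$. A point with $x_0=x_1=0$ has $x_{-1}=-1/b$ and $bx_{-2}=a/b-1>1$, so it is not in $\Lambda$. By compactness, $\max\{|x_0|,|x_1|\}\ge\varepsilon$ on $\Lambda$ for some $\varepsilon>0$.

Let $O$ be an open disc of radius $\varepsilon L^{-2k}$ centred on $\Lambda$. In each of the pairs $(s_{-2k},s_{-2k+1}),\dots,(s_{-2},s_{-1})$, at least one entry is constant on $O$. So at most $2^k$ words $s_{-2k}\cdots s_{-1}$ occur in $O$. Apply \eqref{eq:coarea} with $m=2k$ and $\phi=\one_O$. On a given leaf, each word corresponds to at most one affine piece of $x_{2k}$, which contributes at most $\lambda^{-2k}$. Hence $\rS(O)\le C(2/\lambda^2)^k$. It follows that, for some $\alpha>0$, every interval of length $\delta$ has $\rS$-measure at most $C\delta^\alpha$.

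Given $J$ and $\delta\le1$, choose $B$ with $0\le B\le1$ and $\|B\|_{C^1}\le C/\delta$ that agrees with $\one_J$ on $\lS$ outside two intervals of length $\delta$. The left side of \eqref{eq:CM} is then at most $C(\delta^\alpha+c^n/\delta)\|A\|_{C^1}$. Take $\delta=c^{n/2}$.
\end{proof}

\end{document}
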